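# Which lattices are lattices of smashing subcategories?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause showed that the smashing subcategories of a compactly generated triangulated category form a complete lattice, isomorphic to a lattice of idempotent ideals. We determine exactly which lattices occur as intervals in it: they are the fixed-point lattices of finitary operators on sets. Each of them is the lattice of all proper smashing subcategories of the derived category of a ring. In particular, we obtain a complete characterization of the lattices of smashing subcategories of dualizable categories. Every finite lattice occurs, and a complete Boolean algebra occurs if and only if it is a product of Maharam algebras. We also extend Krause's classification of cohomological quotients to all essentially small triangulated categories.

## 1. Introduction

A localizing subcategory of a triangulated category $\mathcal S$ with coproducts is *smashing* if its inclusion has a coproduct-preserving right adjoint. Write $\operatorname{Sm}(\mathcal S)$ for the poset of smashing subcategories.

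Let $\mathcal C$ be an essentially small triangulated category. An exact functor $\Phi\colon\mathcal C\to\mathcal C'$ is a *cohomological quotient functor* if every cohomological functor that kills $\operatorname{Ann}\Phi=\{\varphi:\Phi\varphi=0\}$ factors essentially uniquely through $\Phi$ by a cohomological functor. The ideals $\operatorname{Ann}\Phi$ of such functors are called *exact*. They form a poset $\operatorname{Ex}(\mathcal C)$.

An ideal $I$ is *stable* if $\Sigma I=I$. It is *saturated* if, for every exact triangle $X'\xrightarrow{\alpha}X\xrightarrow{\beta}X''\to\Sigma X'$ and every $\varphi\colon X\to Y$, the conditions $\varphi\alpha\in I$ and $\beta\in I$ imply $\varphi\in I$.

### Previous results

For compactly generated $\mathcal S$, Krause's main theorem [Kr] gives $\operatorname{Sm}(\mathcal S)\cong\operatorname{Ex}(\mathcal S^c)$. He shows that this is a complete lattice and, using Brown representability in $\mathcal S$, that the exact ideals of $\mathcal S^c$ are the stable, saturated, idempotent ones. Nicolás–Saorín [NS] developed the correspondence further, and Saorín–Šťovíček [SS] extended it to t-structures. In the enhanced setting, the categories that arise as smashing subcategories are exactly the dualizable ones; see Efimov [Ef].

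Smashing subcategories have been classified for commutative noetherian rings [N1], hereditary rings [KS] and valuation domains [BS]. Keller [Ke] found a nonzero smashing subcategory with no nonzero compact object.

The strongest general results on the shape of the lattice concern smashing *tensor ideals*. In a rigidly-compactly generated tensor triangulated category these form a frame (Balmer–Krause–Stevenson [BKS]). Given an enhancement, this frame is $\omega_1$-coherent (Liang–Zou [LZ]), but it need not be spatial (Barthel–Heard [BH]). Aoki [Ao] realizes every frame by the smashing tensor ideals of a category of sheaves, which in general is not compactly generated. To my knowledge, no characterization of the lattices arising in Krause's setting was known.

### New results

Let $\Lambda$ be a set. An operator $f$ on the subsets of $\Lambda$ is *finitary* if
$$f(Y)=\bigcup\{f(B): B\subseteq Y\text{ finite}\}\qquad\text{for all }Y\subseteq\Lambda .$$
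By the Knaster–Tarski theorem, $\operatorname{Fix}(f)=\{Y:f(Y)=Y\}$ is a complete lattice under inclusion. Call a lattice *finitary* if it is isomorphic to some $\operatorname{Fix}(f)$.

**Theorem A.** *For a complete lattice $L$ the following are equivalent.*

- (a) *$L$ is finitary.*
- (b) *$L$ is isomorphic to an interval in $\operatorname{Ex}(\mathcal C)$ for some essentially small triangulated category $\mathcal C$.*
- (c) *$L$ is isomorphic to an interval in $\operatorname{Sm}(\mathcal S)$ for some compactly generated triangulated category $\mathcal S$.*
- (d) *$L\cong\operatorname{Sm}(\mathcal U)$ for some dualizable presentable stable $\infty$-category $\mathcal U$.*
- (e) *For every field $k$ there is a $k$-algebra $R$ with $L\cong\operatorname{Sm}(\mathbf D(R))\setminus\{\mathbf D(R)\}$.*

*In (e), one can choose $R$ to be a directed union of finite-dimensional algebras, and such that no proper smashing subcategory of $\mathbf D(R)$ contains a nonzero compact object.*

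Thus Krause's conclusion "complete lattice" improves to "finitary lattice", and no further property inherited by intervals can be added. Part (b) rests on the next theorem, which removes the ambient category from his description of exact ideals.

**Theorem B.** *An ideal in any essentially small triangulated category is exact if and only if it is stable, saturated and idempotent.*

Say that $L$ *occurs* if it satisfies the conditions of Theorem A. A *Maharam algebra* is a complete Boolean algebra with a strictly positive continuous submeasure.

**Corollary C.**

1. *Every continuous lattice occurs. In particular, every finite lattice and every algebraic lattice occurs, and every lattice embeds in some $\operatorname{Sm}(\mathbf D(R))$.*
2. *If a frame occurs, then for all directed subsets $D_0,D_1,\dots$ of it,*
$$\bigwedge_n\bigvee D_n=\bigvee_{(d_n)\in\prod_n D_n}\ \bigwedge_n d_n. \tag{1}$$
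*This law holds in the frame of smashing tensor ideals of every rigidly-compactly generated tensor triangulated category.*
3. *The frame of open sets of a first countable space occurs if and only if it is a continuous lattice. For a Hausdorff space this means local compactness.*
4. *A complete Boolean algebra occurs if and only if it is a product of Maharam algebras.*

For example, the Lebesgue measure algebra occurs, although it is a frame without points. The frame of open subsets of $\mathbb Q$ does not occur, although it is $\omega_1$-coherent.

**Scope.** The extra top element in (e) cannot be dropped in general. The top of $\operatorname{Sm}(\mathcal S)$ is a join of compact elements, namely the subcategories generated by single compact objects. So the chain $[0,1]$ is never all of $\operatorname{Sm}(\mathcal S)$. Theorem A characterizes the whole lattice for dualizable categories, and for compactly generated categories that have a largest proper smashing subcategory. For other compactly generated categories it characterizes only the intervals. No realization theorem for tensor ideals is claimed.

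The main implication is (a)⇒(e). Section 4 shows that an inductive limit can discard all exact ideals that are not invariant under a suitable family of functors. Section 5 encodes $f$ in a quiver with relations and classifies its invariant exact ideals.

## 2. Preliminaries

We use the following results of [Kr].

**(K1)** [Theorem 4.4] Let $\Phi$ be a cohomological quotient functor and $\alpha\colon\Phi Z\to\Phi Y$. There are $\pi\colon Z'\to Z$ and $\alpha'\colon Z'\to Y$ such that $\Phi\pi$ is a split epimorphism and $\Phi\alpha'=\alpha\circ\Phi\pi$.

**(K2)** [Lemmas 8.4, 8.5, Proposition 8.8] An ideal $I$ of $\mathcal C$ is saturated if and only if it is the annihilator of a cohomological functor. In that case the modules $\operatorname{Im}\mathcal C(-,\varphi)$, for $\varphi\in I$, form a Serre subcategory $\mathcal B_I$ of $\operatorname{mod}\mathcal C$. Their filtered colimits form a localizing subcategory $\mathcal L_I$ of $\operatorname{Mod}\mathcal C$. A stable saturated ideal $I$ is exact if and only if the right adjoint of $\operatorname{Mod}\mathcal C\to\operatorname{Mod}\mathcal C/\mathcal L_I$ is exact.

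Now let $\mathcal S$ be compactly generated. A *local class* is the right orthogonal of a smashing subcategory. It is a triangulated subcategory closed under products, coproducts and summands. For an ideal $I$ of $\mathcal S^c$ put
$$I^\perp=\{M\in\mathcal S:\operatorname{Hom}(\varphi,M)=0\text{ for all }\varphi\in I\}.$$

**(K3)** [Theorem 12.1, Corollary 12.5] There is an order isomorphism $\operatorname{Sm}(\mathcal S)\cong\operatorname{Ex}(\mathcal S^c)$. The local class $\mathcal D$ and the exact ideal $I$ of a smashing subcategory satisfy
$$\mathcal D=I^\perp,\qquad I=\{\varphi:\operatorname{Hom}(\varphi,\mathcal D)=0\}.$$

**(K4)** [Theorem 16.2] If $I$ is any stable idempotent ideal of $\mathcal S^c$, then $I^\perp$ is a local class.

Let $f$ be a finitary operator. It preserves directed unions, so directed joins in $\operatorname{Fix}(f)$ are unions. If $Y\subseteq f(Y)$, then $\langle Y\rangle=\bigcup_n f^n(Y)$ is the least fixed point containing $Y$.

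**Lemma 2.1.** *Let $\mathfrak A$ be a family of subsets of a set, closed under arbitrary intersections and directed unions. Let $s\colon\mathfrak A\to\mathfrak A$ preserve directed unions. Then the fixed points of $s$ form a finitary lattice. Moreover, intervals and products of finitary lattices are finitary.*

*Proof.* Let $\overline Y$ be the least member of $\mathfrak A$ containing $Y$. The operator $Y\mapsto s(\overline Y)$ is finitary and has the same fixed points as $s$. For an interval $[U,V]$ in $\operatorname{Fix}(f)$, apply this to $f$ and the family of subsets of $V$ containing $U$. For products, let the operators act separately on the disjoint union of their underlying sets. ∎

## 3. Exact ideals

**Proof of Theorem B.** Let $I=\operatorname{Ann}\Phi$ be exact. It is clearly stable, and it is saturated by (K2). Take $\varphi\in I$ and an exact triangle
$$X\xrightarrow{\varphi}Y\xrightarrow{\beta}Z\xrightarrow{\gamma}\Sigma X. \tag{2}$$
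Then $\Phi\beta$ has a left inverse $\alpha$. Choose $\pi,\alpha'$ as in (K1), and form an exact triangle
$$Y'\xrightarrow{(\pi',\beta')}Y\oplus Z'\xrightarrow{(\beta,-\pi)}Z\to\Sigma Y'.$$
The map $(\varphi,0)\colon X\to Y\oplus Z'$ lifts to $\varphi'\colon X\to Y'$. Since $\Phi\pi$ is split epi, $\Phi(\pi',\beta')$ is split mono. Hence $\varphi'\in I$. Put $\psi=\pi'-\alpha'\beta'$. Then
$$\Phi\psi=\Phi\pi'-\alpha\,\Phi(\pi\beta')=\Phi\pi'-\alpha\,\Phi(\beta\pi')=0 .$$
So $\varphi=\psi\varphi'\in I^2$.

Conversely, let $I$ be stable, saturated and idempotent. Let $\rho$ be the right adjoint in (K2), and let $M$ be in its image. Then $\operatorname{Hom}(\mathcal L_I,M)=0=\operatorname{Ext}^1(\mathcal L_I,M)$. In particular, $M$ kills $I$. We claim that $\operatorname{Ext}^2(\mathcal B_I,M)=0$.

An exact triangle $U\to V\to W\xrightarrow{\delta}\Sigma U$ with $\delta\in I$ gives a projective resolution
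$$\cdots\to\mathcal C(-,\Sigma^{-1}W)\to\mathcal C(-,U)\to\mathcal C(-,V)\to\mathcal C(-,W)$$
of $\operatorname{Im}\mathcal C(-,\delta)$. The vanishing of $\operatorname{Ext}^1$ says that
$$M(W)\to M(V)\to M(U)\quad\text{is exact.} \tag{3}$$
Since $M$ kills $\Sigma^{-1}\delta$, the corresponding $\operatorname{Ext}^2$ is the cokernel of $M(V)\to M(U)$. After rotating, it therefore suffices to show that $\beta^*\colon M(Z)\to M(Y)$ is onto for every triangle (2) with $\varphi\in I$.

Write $\varphi=\varphi_2\varphi_1$ with $\varphi_1\colon X\to X_1$ and $\varphi_2\colon X_1\to Y$ in $I$. This is possible because a finite sum of products is a single product through a direct sum. Form an exact triangle
$$X_1\xrightarrow{u}V\xrightarrow{v}Z\xrightarrow{(\Sigma\varphi_1)\gamma}\Sigma X_1 .$$
By (TR3) there is $t\colon Y\to V$ with $t\varphi=u\varphi_1$ and $vt=\beta$. Since $\varphi_2\varphi_1\Sigma^{-1}\gamma=0$, we have $\varphi_2=ru$ for some $r\colon V\to Y$. Then $rt\varphi=\varphi$, so $1-rt=q\beta$ for some $q\colon Z\to Y$.

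Let $y\in M(Y)$. We have $u^*r^*y=\varphi_2^*y=0$, so (3) gives $z\in M(Z)$ with $r^*y=v^*z$. Hence
$$y=t^*r^*y+\beta^*q^*y=\beta^*(z+q^*y),$$
which proves the claim.

Now let $0\to A'\to A\to A''\to0$ be exact in $\operatorname{Mod}\mathcal C/\mathcal L_I$. Put $N=\rho A/\rho A'\subseteq\rho A''$ and $T=\rho A''/N$. Then $T\in\mathcal L_I$. For $B\in\mathcal B_I$, the long exact sequences give injections
$$\operatorname{Hom}(B,T)\hookrightarrow\operatorname{Ext}^1(B,N)\hookrightarrow\operatorname{Ext}^2(B,\rho A')=0 .$$
As $T$ is a filtered colimit of objects of $\mathcal B_I$, it is zero. So $\rho$ is exact, and $I$ is exact by (K2). ∎

**Lemma 3.1.** *If $I$ is stable and saturated, so is $I^2$.*

*Proof.* Stability is clear. Write $I=\operatorname{Ann}H$ with $H$ cohomological. Take an exact triangle $X'\xrightarrow{\alpha}X\xrightarrow{\beta}X''\xrightarrow{\gamma}\Sigma X'$ and a map $\varphi\colon X\to Y$. Suppose that
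$$\varphi\alpha=\psi_2\psi_1,\qquad \beta=\beta_2\beta_1,$$
where $\psi_1\colon X'\to V$, $\beta_1\colon X\to W$, and all four factors lie in $I$.

Form the homotopy pushout of $\alpha$ and $\psi_1$. By [N2, Lemma 1.4.4] we obtain $\chi\colon X\to V'$ and an exact triangle
$$V\xrightarrow{j}V'\xrightarrow{b}X''\xrightarrow{(\Sigma\psi_1)\gamma}\Sigma V$$
with $\chi\alpha=j\psi_1$ and $b\chi=\beta$. The weak universal property gives $\psi\colon V'\to Y$ with $\psi\chi=\varphi$ and $\psi j=\psi_2$. Saturation of $I$ gives $\chi\in I$.

Next form an exact triangle
$$V''\xrightarrow{(p,q)}V'\oplus W\xrightarrow{(b,-\beta_2)}X''\xrightarrow{e}\Sigma V'' ,$$
and lift $(\chi,\beta_1)$ to $\chi'\colon X\to V''$. Since $eb=0$, the map $e$ factors through $(\Sigma\psi_1)\gamma$. Thus $\Sigma^{-1}e\in I$, and $H(p,q)$ is a monomorphism. It follows that $\chi'\in I$.

Finally, $bp=\beta_2q\in I$, so $\operatorname{Im}Hp\subseteq\operatorname{Ker}Hb=\operatorname{Im}Hj$. As $\psi j\in I$, this gives $\psi p\in I$. Therefore $\varphi=(\psi p)\chi'\in I^2$. ∎

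**Proposition 3.2.** *The lattice $\operatorname{Ex}(\mathcal C)$ is finitary. So is the frame of smashing tensor ideals of a rigidly-compactly generated tensor triangulated category.*

*Proof.* Regard ideals as sets of morphisms in a skeleton of $\mathcal C$. The stable saturated ideals are closed under intersections and directed unions. By Lemma 3.1, squaring is a self-map of this family, and it preserves directed unions. By Theorem B its fixed points are the exact ideals. Apply Lemma 2.1.

In the tensor case, a smashing subcategory is a tensor ideal if and only if its local class is closed under tensoring with compact objects. For compact $K$ we have $\operatorname{Hom}(K\otimes\varphi,M)=\operatorname{Hom}(\varphi,K^\vee\otimes M)$. By (K3), the condition therefore says that the exact ideal is closed under all functors $K\otimes-$. This property is preserved by intersections, directed unions and squaring, so the same argument applies. ∎

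## 4. Forcing invariance

The following device is modelled on the inductive limits along diagonal embeddings that are used to construct simple C\*-algebras, as in Goodearl [Go].

Let $\mathcal P$ be a small, idempotent complete, $k$-linear additive category. Let $\mathcal M_0\subseteq\mathcal M_1\subseteq\cdots$ be finite sets of $k$-linear endofunctors of $\mathcal P$. Assume that each contains the identity and is closed under composition up to isomorphism. These functors act degreewise on $\mathbf K^b(\mathcal P)$. Call an ideal $I$ of $\mathbf K^b(\mathcal P)$ *invariant* if $\theta I\subseteq I$ for all $\theta\in\bigcup_n\mathcal M_n$. Put
$$\Theta_n=\bigoplus_{\theta\in\mathcal M_n}\theta,\qquad 
\mathcal P_\infty=\operatorname{colim}\big(\mathcal P\xrightarrow{\Theta_0}\mathcal P\xrightarrow{\Theta_1}\cdots\big),$$
with structure functors $\iota_n=\iota_{n+1}\Theta_n$.

The category $\mathcal P_\infty$ is additive and idempotent complete. Bounded complexes, chain maps and homotopies involve only finitely many data and equations. Hence $\mathbf K^b(\mathcal P_\infty)=\operatorname{colim}\mathbf K^b(\mathcal P)$.

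**Lemma 4.1.** *For an ideal $J$ of $\mathbf K^b(\mathcal P_\infty)$, the ideal $\iota_n^{-1}J$ is independent of $n$. This defines an order isomorphism from $\operatorname{Ex}(\mathbf K^b(\mathcal P_\infty))$ onto the poset of invariant exact ideals of $\mathbf K^b(\mathcal P)$.*

*Proof.* Put $I_n=\iota_n^{-1}J$. For $m\ge n$, the functor $\Theta_m\cdots\Theta_n$ is a finite direct sum of members of $\mathcal M_m$, and every member occurs. Thus
$$\varphi\in I_n\iff\theta\varphi\in I_{m+1}\ \text{ for all }\theta\in\mathcal M_m .$$
The right side does not depend on $n\le m$. So all $I_n$ equal one ideal $I$, this ideal is invariant, and $J=\bigcup_n\iota_nI$.

Conversely, let $I$ be invariant. Since $\varphi$ is a direct summand of $\Theta_n\varphi$, we have $\varphi\in I$ if and only if $\Theta_n\varphi\in I$. Hence $J=\bigcup_n\iota_nI$ is an ideal with $\iota_n^{-1}J=I$ for all $n$.

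It remains to compare the three conditions of Theorem B. Stability clearly corresponds. Saturation corresponds because the $\iota_n$ are exact and every exact triangle, together with one further morphism, comes up to isomorphism from a finite stage. If $I=I^2$, then $J=J^2$. If $J=J^2$ and $\varphi\in I$, then some $\Theta_m\cdots\Theta_0\varphi$ lies in $I^2$, and so does its summand $\varphi$. ∎

## 5. The quiver of a finitary operator

Fix a field $k$ and a finitary operator $f$ on the subsets of $\Lambda$. Call $Y\subseteq\Lambda$ *closed* if $f(Y)\subseteq Y$. Closed sets are stable under intersections and directed unions, so the associated closure operator $\operatorname{cl}$ is finitary. If $Y$ is closed, so is $f(Y)$.

We use two disjoint sets of *rules*. Each rule has an underlying pair $(a,B)$ with $a\in\Lambda$ and $B\subseteq\Lambda$ finite.

- There is one *linear* rule for each pair with $a\in\operatorname{cl}(B)$.
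- There is one *quadratic* rule for each pair with $a\in f(B)$.

Note that $a\in\operatorname{cl}(B)$ in both cases.

### 5.1. Vertices, arrows and relations

For each finite binary word $w$ take two vertices $s_w,t_w$, of *level* $|w|$. The *block* $V_w$ consists of all vertices $s_{wu},t_{wu}$. Order the vertices linearly by requiring
$$s_w<V_{w0}<V_{w1}<t_w\qquad\text{for all }w.$$

For each $w$ and each $a\in\Lambda$ take an arrow $x_{w,a}\colon s_w\to t_w$. For each $w$, each rule $r=(a,B)$ and each $b\in B$, take the following further arrows.

- If $r$ is linear: $g_{w,r,b}\colon s_w\to s_{w0}$ and $h_{w,r,b}\colon t_{w0}\to t_w$.
- If $r$ is quadratic: $g_{w,r,b}\colon s_w\to s_{w0}$, $\ c_{w,r,b}\colon t_{w0}\to s_{w1}$ and $h_{w,r,b}\colon t_{w1}\to t_w$.

For each $w$ and each rule $r=(a,B)$ impose the relation
$$x_{w,a}=\begin{cases}\displaystyle\sum_{b\in B}h_{w,r,b}\,x_{w0,b}\,g_{w,r,b}& r\text{ linear},\\[3mm]
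\displaystyle\sum_{b\in B}h_{w,r,b}\,x_{w1,b}\,c_{w,r,b}\,x_{w0,b}\,g_{w,r,b}& r\text{ quadratic}.\end{cases}\tag{$R_{w,r}$}$$
The quadratic relations play the role of the iterated roots in Keller's example [Ke].

Let $\mathcal A$ be the resulting $k$-linear category. A *representation* is a covariant $k$-linear functor from $\mathcal A$ to vector spaces, and $\mathbf D(\mathcal A)$ is the derived category of representations. Write $P_v=\mathcal A(v,-)$. Let $S_v$ be the representation with $k$ at $v$ and zero elsewhere.

Every arrow strictly increases the order, so $\operatorname{End}(P_v)=k$. The category $\mathcal P$ of finite direct sums of the $P_v$ is therefore Krull–Schmidt, and in particular idempotent complete. The category $\mathbf D(\mathcal A)$ is compactly generated, with compact objects $\mathbf K^b(\mathcal P)$.

### 5.2. The endofunctors

We define endofunctors of $\mathcal P$ by specifying them on vertices and arrows.

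- For words $u,u'$ of the same length, $\theta_{u,u'}$ replaces the prefix $u$ by $u'$ on all vertices and arrows within $V_u$. It sends all other vertices and arrows to zero.
- For vertices $v,v'$, the functor $\varepsilon_{v,v'}$ sends $P_v$ to $P_{v'}$. It sends all other vertices, and all arrows, to zero.

Each relation goes to a relation or to $0=0$, so these functors are well defined.

Let $\mathcal M_n$ consist of the zero functor, the $\theta_{u,u'}$ with $|u|=|u'|\le n$, and the $\varepsilon_{v,v'}$ with $v,v'$ of level at most $n$. This finite set contains the identity $\theta_{\emptyset,\emptyset}$. It is closed under composition, because two blocks are nested or disjoint and each $\theta_{u,u'}$ preserves levels. So Section 4 applies.

Precomposition with any of these functors $\theta$ is an exact functor $\theta^*$ on representations, and
$$\operatorname{Hom}(\theta\varphi,M)=\operatorname{Hom}(\varphi,\theta^*M)$$
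for $\varphi$ in $\mathbf K^b(\mathcal P)$ and $M\in\mathbf D(\mathcal A)$. By (K3), an exact ideal is invariant if and only if its local class is stable under all $\theta^*$. We call such a local class *invariant*.

Explicitly, $\theta_{u,u'}^*M$ is the restriction of $M$ to $V_{u'}$, copied to $V_u$ and extended by zero. Also $\varepsilon_{v,v'}^*M=M(v')\otimes_kS_v$.

### 5.3. The classification

For $F\subseteq\Lambda$ put
$$\mathcal D(F)=\{M\in\mathbf D(\mathcal A): x_{w,a}\text{ acts as zero on }H^*M\text{ for all }w\text{ and all }a\in F\}.$$

**Proposition 5.1.** *The map $F\mapsto\mathcal D(F)$ is an order anti-isomorphism from $\operatorname{Fix}(f)$ onto the poset of nonzero invariant local classes in $\mathbf D(\mathcal A)$.*

We first construct a test object.

**Lemma 5.2.** *Let $F$ be closed. There is a representation $N$ with a subrepresentation $T$ such that, for all $w$ and $a$, the arrow $x_{w,a}$*

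- *is zero on $T$;*
- *is zero on $N/T$ if and only if $a\in F$;*
- *is zero on $N$ if and only if $a\in f(F)$.*

*Proof.* Put $N(s_w)=k$ and $N(t_w)=ke_1\oplus ke_2$. Let $x_{w,a}$ send $1$ to
$$\xi_a=\begin{cases}e_1&a\notin F,\\ e_2&a\in F\setminus f(F),\\ 0&a\in f(F).\end{cases}$$
For a rule $r=(a,B)$, define its arrows at every $w$ as follows. Arrows not mentioned are zero.

- Suppose $B\not\subseteq F$. Choose $b\in B\setminus F$. Let $g_{w,r,b}$ be the identity, and let $h_{w,r,b}$ send $e_1\mapsto\xi_a$ and $e_2\mapsto0$. If $r$ is quadratic, let $c_{w,r,b}$ send $e_1\mapsto1$ and $e_2\mapsto0$.
- Suppose $B\subseteq F$ and $a\in f(F)$. All arrows of $r$ are zero.
- Suppose $B\subseteq F$ and $a\notin f(F)$. Then $a\in F$ and $r$ is linear. Since $f(F)$ is closed, there is $b\in B\setminus f(F)$, and $\xi_b=e_2=\xi_a$. Let $g_{w,r,b}$ and $h_{w,r,b}$ be identities.

In each case $(R_{w,r})$ holds. The spaces $T(s_w)=0$ and $T(t_w)=ke_2$ form a subrepresentation with the stated properties. ∎

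**Proof of Proposition 5.1.** Let $F=f(F)$. Consider the stable ideal $I$ of $\mathbf K^b(\mathcal P)$ generated by the maps $P_{t_w}\to P_{s_w}$ given by the $x_{w,a}$ with $a\in F$. Each $a\in F$ has a quadratic rule $(a,B)$ with $B\subseteq F$, so $I$ is idempotent. By (K4), $\mathcal D(F)=I^\perp$ is a local class. It contains every $S_v$, and it is invariant by the description of the functors $\theta^*$.

The representation $N/T$ of Lemma 5.2 shows that, for fixed points $F,F'$, we have $\mathcal D(F)\subseteq\mathcal D(F')$ only if $F'\subseteq F$. The converse is clear.

It remains to prove surjectivity. Let $\mathcal D$ be a nonzero invariant local class. Choose $M\in\mathcal D$ and $v'$ with $H^*M(v')\neq0$. Applying $\varepsilon_{v,v'}^*$ and taking summands and shifts gives
$$S_v\in\mathcal D\quad\text{for every vertex }v.$$
For a word $w$ of length $n$ put
$$F_n=\{a\in\Lambda: x_{w,a}\text{ acts as zero on }H^*M\text{ for all }M\in\mathcal D\}.$$
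Invariance under the $\theta^*_{w,w'}$ shows that this set depends only on $n$.

Let $Q_n$ be the full subquiver on the vertices of level at most $n$. An *$n$-representation* is a representation of $Q_n$ in vector spaces that satisfies the relations $(R_{w,r})$ with $|w|<n$.

**Step 1: extension.** *Let $E$ be an $n$-representation in which $x_{w,a}=0$ whenever $|w|=n$ and $a\in\operatorname{cl}(F_{n+1})$. Then there is a complex $\widetilde E\in\mathcal D$ whose restriction to $Q_n$ is $E$, placed in degree zero.*

Let $|u|=n+1$ and $b\notin F_{n+1}$. Choose a complex $G_{u,b}\in\mathcal D$ such that $x_{u,b}$ is nonzero on $H^0G_{u,b}$. After applying $\theta_{u,u}^*$, we may assume that it is zero outside $V_u$. Since $k$ is a field, there are chain maps
$$i_{u,b}\colon k\to G_{u,b}(s_u),\qquad p_{u,b}\colon G_{u,b}(t_u)\to k,\qquad\text{with}\quad p_{u,b}\,x_{u,b}\,i_{u,b}=1. \tag{4}$$

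Call a rule $r=(a,B)$ *active* if $a\notin\operatorname{cl}(F_{n+1})$. For an active rule we have $B\not\subseteq F_{n+1}$, and we choose $b_r\in B\setminus F_{n+1}$.

Define $\widetilde E$ to be $E$ on $Q_n$. On the block $V_{wj}$, where $|w|=n$ and $j\in\{0,1\}$, define it to be
$$\bigoplus_{r\text{ active}}E(s_w)\otimes_kG_{wj,b_r}. \tag{5}$$
Only the arrows $g,c,h$ indexed by words $w$ of length $n$ remain to be defined. For an active rule $r=(a,B)$ and $b=b_r$, use the $r$-th summands of (5) and set
$$g_{w,r,b}=1\otimes i_{w0,b}.$$
If $r$ is linear, set
$$h_{w,r,b}=E(x_{w,a})\otimes p_{w0,b}.$$
If $r$ is quadratic, set
$$c_{w,r,b}=1\otimes i_{w1,b}\,p_{w0,b},\qquad h_{w,r,b}=E(x_{w,a})\otimes p_{w1,b}.$$
All other components of these arrows, and all remaining arrows, are zero.

We check the relations. Those with $|w|<n$ hold in $E$, and those with $|w|>n$ hold inside the blocks. For $|w|=n$, the relation of an active rule holds by (4), and for an inactive rule both sides vanish. So $\widetilde E$ is a complex of representations of $\mathcal A$.

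The ordered vertex set is a disjoint union of *finitely many* intervals: the single vertices of level at most $n$, and the blocks $V_u$ with $|u|=n+1$. Since arrows increase the order, the final segments of this partition give a finite filtration of $\widetilde E$ by subcomplexes. Its factors are the $E(v)\otimes S_v$ and the complexes (5). These are coproducts of objects of $\mathcal D$. Hence $\widetilde E\in\mathcal D$.

**Step 2:** *All $F_n$ equal one closed set $F$.*

The linear relations give $\operatorname{cl}(F_{n+1})\subseteq F_n$. Conversely, let $a\notin\operatorname{cl}(F_{n+1})$ and fix $w$ of length $n$. Let $E$ be the $n$-representation with $k$ at $s_w$ and $t_w$, with $x_{w,a}=1$, and with all other spaces and arrows zero. Step 1 applied to $E$ shows that $a\notin F_n$.

Thus $F_n=\operatorname{cl}(F_{n+1})$ for every $n$. In particular every $F_n$ is closed, and therefore $F_n=F_{n+1}$.

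**Step 3:** $\mathcal D=\mathcal D(F)$.

The inclusion $\mathcal D\subseteq\mathcal D(F)$ holds by the definition of $F$. For the converse, first let $E$ be an ordinary representation in $\mathcal D(F)$. Let $\varphi\colon K\to K'$ be a chain map in the exact ideal of $\mathcal D$.

The complexes $K,K'$ and the map $\varphi$ can be written using finitely many vertices and paths, all lying in some $Q_n$. For any complex $M$, the map
$$\operatorname{Hom}^\bullet(K',M)\to\operatorname{Hom}^\bullet(K,M)$$
then depends only on $M|_{Q_n}$. Step 1 provides $\widetilde E\in\mathcal D$ with the same restriction to $Q_n$ as $E$. So $\operatorname{Hom}(\varphi,E)=\operatorname{Hom}(\varphi,\widetilde E)=0$. As $\varphi$ was arbitrary, $E\in\mathcal D$ by (K3).

Now let $M\in\mathcal D(F)$ be arbitrary. Its cohomology representations lie in $\mathcal D$, and hence so do its bounded truncations. Products and coproducts of representations are exact, so
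$$\tau^{\le n}M\cong\operatorname{holim}_m\tau^{\ge-m}\tau^{\le n}M,\qquad M\cong\operatorname{hocolim}_n\tau^{\le n}M .$$
Since $\mathcal D$ is triangulated and closed under products and coproducts, $M\in\mathcal D$.

**Step 4:** $F=f(F)$.

Take $T\subseteq N$ as in Lemma 5.2. Both $T$ and $N/T$ lie in $\mathcal D(F)$, which is triangulated by Step 3. So $N\in\mathcal D(F)$, and this means $F\subseteq f(F)$. The other inclusion holds because $F$ is closed. ∎

## 6. Proof of Theorem A

**(a)⇒(e).** Let $L=\operatorname{Fix}(f)$. Take $\mathcal P$ and $\mathcal M_n$ from Section 5, and form $\mathcal P_\infty$ as in Section 4. Put
$$P=\iota_0P_{s_\emptyset},\qquad R=\operatorname{End}_{\mathcal P_\infty}(P).$$

Given $n$ and a vertex $v$, choose $m\ge n$ at least the level of $v$. Then $\iota_nP_v=\iota_{m+1}\Theta_m\cdots\Theta_nP_v$ is a finite sum of objects $\iota_{m+1}P_{v'}$ with $v'$ of level at most $m$. Each of these is a summand of $P$, because $\varepsilon_{s_\emptyset,v'}\in\mathcal M_m$. So every object of $\mathcal P_\infty$ is a summand of a finite sum of copies of $P$. Hence $\mathcal P_\infty\simeq\operatorname{proj}R$ and $\mathbf D(R)^c\simeq\mathbf K^b(\mathcal P_\infty)$.

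By (K3) and Lemma 4.1, $\operatorname{Sm}(\mathbf D(R))$ is anti-isomorphic to the poset of invariant local classes in $\mathbf D(\mathcal A)$. The top element $\mathbf D(R)$ corresponds to the zero class. By Proposition 5.1, the remaining elements form a poset isomorphic to $L$.

We verify the two additional assertions. Finitely many elements of $R$ come from endomorphisms of one object of $\mathcal P$, and involve only finitely many arrows. A finite acyclic quiver has finitely many paths, so these elements generate a finite-dimensional subalgebra.

Next suppose that a compact object $\iota_nK$ lies in a proper smashing subcategory. Then $\mathrm{id}_K$ lies in the exact ideal of some $\mathcal D(F)$. Hence $\operatorname{Hom}^\bullet(K,S_v)$ is acyclic for every $v$. After cancelling contractible summands, we may assume that the differentials of $K$ have no nonzero component $P_v\to P_v$. Then each $\operatorname{Hom}^\bullet(K,S_v)$ has zero differential, and so $K=0$.

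**(e)⇒(d)⇒(c).** A presentable stable $\infty$-category is dualizable if and only if it is equivalent to a smashing subcategory of a compactly generated stable $\infty$-category [Ef]. If $\mathcal U$ is smashing in $\mathcal S$, then $\operatorname{Sm}(\mathcal U)$ is the interval $[0,\mathcal U]$ of $\operatorname{Sm}(\mathcal S)$. Indeed, in one direction we compose the right adjoints, and in the other we restrict the right adjoint to $\mathcal U$. This proves (d)⇒(c). For (e)⇒(d), take $\mathcal U$ to be the largest proper smashing subcategory of the derived $\infty$-category of $R$.

**(c)⇒(b)** follows from (K3).

**(b)⇒(a)** follows from Proposition 3.2 and Lemma 2.1. ∎

## 7. Proof of Corollary C

We write $\ll$ for the way-below relation, and refer to [G+] for continuous lattices.

**(1)** Let $L$ be continuous. On subsets of $L$ put $f(Y)=\{a:a\ll\bigvee Y\}$. This operator is finitary by the interpolation property of $\ll$. Its fixed points are the sets $\{a:a\ll b\}$ for $b\in L$, so $\operatorname{Fix}(f)\cong L$. Algebraic lattices are continuous. Every lattice embeds in an algebraic one, namely its ideal lattice after a bottom element is adjoined.

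**(2)** Let $\operatorname{Fix}(f)$ be a frame. The inequality $\ge$ in (1) is automatic. Let $b_0$ be the left side, take $z\in b_0$, and put $T_0=\{z\}$.

Suppose we have a fixed point $b_n\le b_0$ and a finite set $T_n\subseteq b_n$. By the frame law, $b_n$ is the directed union of the sets $b_n\wedge d$ for $d\in D_n$. Choose $d_n\in D_n$ with
$$T_n\subseteq b_{n+1}:=b_n\wedge d_n .$$
Since $b_{n+1}=f(b_{n+1})$, there is a finite set $T_{n+1}$ with $T_n\subseteq T_{n+1}\subseteq b_{n+1}$ and $T_n\subseteq f(T_{n+1})$.

The union $Y=\bigcup_nT_n$ satisfies $Y\subseteq f(Y)$ and lies in every $d_n$. Thus $z\in\langle Y\rangle\subseteq\bigwedge_nd_n$, which proves (1). The assertion about tensor ideals follows from Proposition 3.2.

**(3)** One direction is part (1). For the other, suppose that the frame of open sets satisfies the law (1). Let $U$ be open, let $y\in U$, and let $(N_n)$ be a countable base of open neighbourhoods of $y$.

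Suppose that no $N_n$ is way below $U$. For each $n$ choose a directed open cover $D_n$ of $U$ in which no member contains $N_n$. By (1), $y$ lies in some open set $\bigwedge_nd_n$. This set contains some $N_m$, so $N_m\subseteq d_m$, a contradiction. Hence $U$ is the union of the open sets way below it, and the frame is continuous.

**(4)** We use Todorcevic's theorem [To]: a $\sigma$-complete Boolean algebra has a strictly positive continuous submeasure if and only if it is weakly distributive and satisfies the $\sigma$-finite chain condition. The latter means that its nonzero elements are covered by countably many sets, none containing an infinite disjoint family.

*Necessity.* Suppose that $L=\operatorname{Fix}(f)$ is Boolean. Every member of a fixed point $b$ lies in a countable set $Y\subseteq b$ with $Y\subseteq f(Y)$, obtained by repeatedly adding finite witnesses. So every nonzero element of $L$ dominates a nonzero element $e=\langle Y\rangle$ with $Y=\{y_0,y_1,\dots\}$. A maximal disjoint family of such elements gives $L\cong\prod_e[0,e]$.

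Each $[0,e]$ is weakly distributive by part (2). Put
$$\mathcal B_n=\{b\le e: y_n\notin e\wedge\neg b\}.$$
These sets cover the nonzero elements of $[0,e]$, because $e$ is the least fixed point containing $Y$. Suppose that $b_0,b_1,\dots\in\mathcal B_n$ are pairwise disjoint. The elements $e\wedge\neg\bigvee_{j\ge m}b_j$ increase to $e$, so one of them contains $y_n$. Then $y_n\in e\wedge\neg b_m$ for some $m$, a contradiction. By Todorcevic's theorem, $[0,e]$ is a Maharam algebra.

*Sufficiency.* By Lemma 2.1 it suffices to treat one Maharam algebra $L$, with submeasure $\nu$. Write $a-b=a\wedge\neg b$. Recall that $\nu$ is countably subadditive, and that $\nu(a-\bigvee Z)$ is the infimum of $\nu(a-\bigvee Z_0)$ over the finite subsets $Z_0\subseteq Z$.

Let $\Lambda=L\times(0,\infty)$. Declare $(a,\epsilon)\in f(Y)$ if there is a finite, possibly empty, family $(a_i,\epsilon_i)$ in $Y$ with
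$$\sum_i\epsilon_i\le\epsilon/2,\qquad \nu\Big(a-\bigvee_i a_i\Big)+\sum_i\epsilon_i<\epsilon .$$
Call such a family a *witness*. The operator $f$ is finitary. For $b\in L$ put
$$F_b=\{(a,\epsilon):\nu(a-b)<\epsilon\}.$$
Subadditivity gives $f(F_b)\subseteq F_b$, and the witness $(b,\delta)$ with $\delta$ small gives the reverse inclusion. By strict positivity, $b\mapsto F_b$ is an order embedding $L\to\operatorname{Fix}(f)$.

To see that it is onto, let $F$ be a fixed point. Put
$$Z=\{a:(a,\delta)\in F\text{ for all }\delta>0\},\qquad b=\bigvee Z .$$
Approximating $b$ by finite joins from $Z$ gives $F_b\subseteq f(F)=F$.

Conversely, take $(a,\epsilon)\in F$. Let $T_0$ be the family with this one member. Obtain $T_{n+1}$ by concatenating witnesses in $F$ for the members of $T_n$. Let $c_n$ be the join of the first coordinates in $T_n$, and let $\eta_n$ be the sum of the second coordinates. Then
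$$\eta_{n+1}\le\eta_n/2,\qquad \nu(c_n-c_{n+1})\le\eta_n-\eta_{n+1},$$
and the second inequality is strict for $n=0$.

Put $c=\bigwedge_nc_n$. For any $\delta>0$ and large $n$, the family $T_n$ is a witness for $(c,\delta)$. Hence $c\in Z$, and
$$\nu(a-b)\le\nu(a-c)\le\sum_n\nu(c_n-c_{n+1})<\epsilon .$$
So $F=F_b$. ∎

**Example: meets need not distribute over directed joins.** Let $\Lambda=\{m,m':m\ge1\}$. Put $m\in f(Y)$ if $Y$ contains an integer $n\ge m$, or if $\{1,m'\}\subseteq Y$. Put $m'\in f(Y)$ if $m\in Y$ or $(m+1)'\in Y$.

The fixed points that do not contain $1$ are $\emptyset$ and $\{m':m\ge1\}$. Those that contain $1$ are $\Lambda$ and the sets $\{m,m':m\le n\}$. By Theorem A, some $\mathbf D(R)$ has smashing subcategories $\mathcal U\ne0$ and $\mathcal U_1\subset\mathcal U_2\subset\cdots$ such that $\mathcal U\subseteq\bigvee_n\mathcal U_n$, while $\mathcal U\wedge\mathcal U_n=0$ for every $n$.
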